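\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,longtable}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wM}{\widehat{M}}
\newcommand{\T}[3]{\mbox{$#1$: #2/#3}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

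\title{Classification of mixed fourvectors of a real eight-dimensional space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Di Bella, de Graaf and Santi studied the nilpotent and semisimple orbits of $\SL(8,\R)$ on $\bigwedge^4\R^8$ and left the mixed orbits open. We classify all orbits that are not nilpotent. The mixed orbits form 11230 parametrized classes. The semisimple orbits form 1502 classes, which corrects the earlier count of 1452. The proofs use Galois cohomology, signed Young diagrams and the root lattice of $E_7$ modulo 2, and do not need a computer.
\end{abstract}

\maketitle

\section{Introduction}

A fourvector of a real eight-dimensional space is an element of $\bigwedge^4\R^8$. We study these elements up to the action of $\SL(8,\R)$. The forms that define $\mathrm{Spin}(7)$ and quaternion-K\"ahler structures give particular orbits; see \cite{close,DGS} for the role of the orbit problem in geometry and supergravity.

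Over $\C$ the problem was treated by Antonyan \cite{ant}, by means of Vinberg's theory \cite{vin}. The space $\bigwedge^4\C^8$ is the odd part of a $\Z/2\Z$-grading of the Lie algebra of type $E_7$. So a fourvector has a Jordan decomposition, and it is called {\em mixed} if its semisimple and nilpotent parts are both nonzero. The semisimple part of a mixed fourvector lies in one of 30 families, and Antonyan listed the nilpotent parts for seven of them.

Over $\R$ a scheme for a classification was proposed by L\^e \cite{le}. Di Bella, de Graaf and Santi \cite{DGS}, using the methods of \cite{bgl,gl} and computer algebra, obtained 258 nonzero nilpotent orbits and 1452 parametrized classes of semisimple orbits. They judged the mixed orbits to be out of reach, and we know of no later work on them. Here we classify the mixed orbits, and the semisimple ones along with them.

Let $\h\subset\bigwedge^4\C^8$ be Antonyan's Cartan subspace and $W$ its Weyl group. We say that an $\SL(8,\R)$-orbit {\em lies over} $p\in\h$ if the semisimple parts of its elements are $\SL(8,\C)$-conjugate to $p$. Every orbit lies over some $p$, which is unique up to $W$ and satisfies $\bar p\in Wp$. The nonzero such $p$ fall into 179 {\em types} (Section \ref{sec:types}). As in \cite{DGS}, a {\em class} is a family of orbits obtained by letting $p$ vary within its type; so a type with $k$ orbits over each $p$ contributes $k$ classes.

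\begin{theorem}\label{thm:main}
Let $p\in\h$ be nonzero with $\bar p\in Wp$. The $\SL(8,\R)$-orbits over $p$ are parametrized by a finite set that depends only on the type of $p$. This set is described in Theorem \ref{thm:A} and Propositions \ref{prop:swap}, \ref{prop:D}, \ref{prop:E}, and its size is given in Table \ref{tab:main}.

In total $\bigwedge^4\R^8$ has 11230 classes of mixed orbits and, counting the zero class, 1502 classes of semisimple orbits. A mixed class depends on at most six parameters. Each class has representatives $g\cdot(p+e)$, with $g\in\SL(8,\C)$ and the nilpotent $e$ independent of $p$, and these share one stabilizer in $\SL(8,\R)$.
\end{theorem}

Together with the nilpotent orbits of \cite{DGS}, which we have not recomputed, this accounts for all orbits. Our semisimple numbers agree with \cite[Table 2]{DGS} except in rows 12, 15 and 26; Remark \ref{rem:corr} gives a short separate reason why these rows need correcting. We specify the orbits by labels and do not print coordinates for each class.

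The main idea is to avoid treating the real semisimple orbits one at a time. We allow quaternionic as well as real structures on $\C^8$. The problem then splits along the simple factors of the centralizer of $p$, and the real structures are singled out by a sign, which can be summed by a Gauss sum over $\F_2$.

Section \ref{sec:prelim} fixes the notation and Section \ref{sec:tab} contains the main table. Section \ref{sec:gal} sets up the Galois cohomology. Section \ref{sec:A} deals with centralizers whose factors have type $A$, and Section \ref{sec:DE} with the six other families.

\section{Preliminaries}\label{sec:prelim}

\subsection{The grading}
Let $\g=\g_0\oplus\g_1=\ssl(8,\C)\oplus\bigwedge^4\C^8$ be the graded Lie algebra of type $E_7$ and $\theta$ its involution. Let $G$ be the {\em simply connected} group of $\g$. Then $K=G^\theta=\SL(8,\C)/\{\pm1\}$. The space $\h$ has a real basis $p_1,\ldots,p_7$ and is a Cartan subalgebra of $\g$, and $W$ is the full Weyl group of $E_7$. A semisimple element of $\g_1$ is $K$-conjugate to an element of $\h$, unique up to $W$. For all this see \cite[\S 2]{DGS}. We identify roots with coroots, so $(\alpha,\alpha)=2$.

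Let $\sigma$ denote complex conjugation on $\C^8$, and also on $\g$. The root hyperplanes have real equations in the basis $p_j$ (\cite[Appendix]{DGS}), so $\sigma$ acts on the coroots by a common sign. Negating the bracket $\g_1\times\g_1\to\g_0$ reverses this sign and affects neither the orbits nor the Jordan decomposition. So we assume that $\sigma$ fixes the coroots.

\subsection{The root lattice modulo 2}\label{sec:mod2}
Let $\Lambda$ be the root lattice. Through $\lambda\mapsto\lambda(-1)$ we view $V=\Lambda/2\Lambda$ as the subgroup of $K$ that fixes $\h$ pointwise. The alternating form $(\,,)$ on $V$ has radical $\{0,z\}$, and $(z,z)/2$ is odd. The 63 nonzero vectors of the symplectic space $\bar V=V/\{0,z\}$ correspond to the 63 pairs $\pm\alpha$.

A set of pairwise orthogonal roots extends to a set of seven, whose images are the nonzero vectors of a Lagrangian subspace. The linear relations in $\bar V$ among these seven roots form the Hamming code. Evaluating $(v,v)/2$ shows that a relation holds in $V$ if and only if its length is even. Hence:
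\begin{equation}\label{eq:ham}
\text{a relation in $V$ has length 0 or 4, and meets each relation in $\bar V$ in an even number of roots.}
\end{equation}

For $p\in\h$ let $\Delta$ be a base of the system of roots vanishing at $p$, and $V_\Delta$ its span in $V$. Let $L$ be the derived group of $Z_G(p)$, with Lie algebra $\lf=\lf_0\oplus\lf_1$. Let $M=Z_K(p)$ and let $\wM$ be its preimage in $\SL(8,\C)$. As $L$ is simply connected, $L^\theta$ is connected. Moreover $\theta$ inverts the torus $Z_G(p)/L$, whose cocharacter lattice is $\Lambda/\Z\Delta$. Therefore
\begin{equation}\label{eq:M}
M=L^\theta V,\qquad M^\circ=L^\theta,\qquad M/M^\circ=V/V_\Delta\cong\F_2^{7-|\Delta|}.
\end{equation}

\subsection{Types}\label{sec:types}
If $\bar p\in Wp$ then there is a unique $w\in W$ with $wp=\bar p$ and $w\Delta=\Delta$, and $w^2=1$. The {\em type} of $p$ is the $W$-class of $(\Delta,w)$. The types with a given $\Delta$ correspond to the classes of elements of order at most 2 in $\Gamma=N_W(W_p)/W_p$, that is, to the elements of $H^1\Gamma$ used in \cite{DGS,gl}. The groups $\Gamma$ are known \cite{how}, and the number of types is the length of the corresponding tuple in \cite[Table 2]{DGS}.

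A real matrix of determinant $-1$ becomes unimodular when multiplied by $e^{\pi i/8}$. So it maps the orbits over $p$ bijectively to the orbits over $ip$; this is the map $\nu$ of \cite{DGS}. We call the type of $ip$ the {\em opposite} type. It is $(\Delta,-w_\Delta w)$, where $w_\Delta$ is the longest element of $W_p$.

We call $(\Delta,w)$ {\em reduced} if the following hold:
\begin{itemize}
\item all components of $\Delta$ have type $A$;
\item $w=\prod_{\beta\in B}s_\beta$ for a set $B$ of $r\le3$ pairwise orthogonal roots;
\item $w$ fixes $\Delta$ pointwise, except possibly for two components that it interchanges.
\end{itemize}
Here $B$ is determined by $w$ up to signs. Let $\Delta_0$ be the fixed part of $\Delta$; it is orthogonal to $B$. Write its components as $A_{n_j-1}$, and call a component even or odd according to the parity of $n_j$. For an even component with simple roots $\alpha_1,\ldots,\alpha_{n_j-1}$ put $z_j=\alpha_1+\alpha_3+\cdots+\alpha_{n_j-1}\in V$. The $z_j$ form a basis of the radical of $V_{\Delta_0}$. Define the space of relations
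$$R=\Big\{x=(x_j,x_\beta)\ \Big|\ \sum_jx_jz_j+\sum_{\beta\in B}x_\beta\beta=0\text{ in }\bar V\Big\},$$
and let $R_0\subset R$ consist of the relations that hold in $V$. By \eqref{eq:ham} an element of $R_0$ is determined by its coordinates $x_j$.

\section{Tables}\label{sec:tab}

The rows of Table \ref{tab:main} are numbered as in \cite[Table 2]{DGS}. When two rows have the same Dynkin type, the double prime marks the one with $z\in V_\Delta$. The third column has the number of types. The fourth column lists one type from each pair of opposites, followed by
$$\text{(number of semisimple orbits over $p$)}\,/\,\text{(number of all orbits over $p$)}.$$
A dagger marks a type equal to its opposite. The last two columns give the numbers of semisimple and mixed classes; in these sums every entry without a dagger counts twice.

The types I, II, III are defined in Section \ref{sec:DE}. A reduced type is written $(r;\text{generators of }R)$, or $(r)$ if $R=0$, with a star if two components are interchanged. In a relation, $a,b,c,d$ stand for the components $A_1$ of $\Delta_0$, the letter $X$ stands for the $z_j$ of a component $A_3$ or $A_5$, and $1,2,3$ stand for the roots in $B$. For instance, $Xa1$ is the relation $z_X+z_a+\beta_1=0$.

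{\small
\begin{longtable}{|c|l|c|>{\raggedright\arraybackslash}p{.5\textwidth}|r|r|}
\caption{The orbits over a nonzero $p$}\label{tab:main}\\
\hline
No. & $\Delta$ & types & orbits over $p$ & ss. & mixed\\ \hline\hline
2 & $E_6$ & 2 & \T{\mathrm I}{2}{92} & 4 & 180\\ \hline
3 & $D_6$ & 2 & \T{\mathrm I}{2}{220} & 4 & 436\\ \hline
4 & $D_5+A_1$ & 2 & \T{\mathrm I}{3}{218} & 6 & 430\\ \hline
5 & $A_6$ & 2 & \T{(0)}{4}{74} & 8 & 140\\ \hline
6 & $A_5+A_1$ & 2 & \T{(0;X)}{4}{156} & 8 & 304\\ \hline
7 & $A_4+A_2$ & 2 & \T{(0)}{6}{114} & 12 & 216\\ \hline
8 & $A_3+A_2+A_1$ & 2 & \T{(0;Xa)}{7}{206} & 14 & 398\\ \hline
9 & $D_5$ & 4 & \T{\mathrm I}{4}{112},\quad \T{\mathrm{II}}{1}{75} & 10 & 364\\ \hline
10 & $D_4+A_1$ & 4 & \T{\mathrm I}{6}{225},\quad \T{\mathrm{II}^\dagger}{3}{163},\quad \T{\mathrm{III}^\dagger}{1}{80} & 16 & 677\\ \hline
11 & $A_5'$ & 4 & \T{(0)}{6}{84},\quad \T{(1;X1)}{4}{46} & 20 & 240\\ \hline
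12 & $A_5''$ & 4 & \T{(0;X)}{5}{119},\quad \T{(1;X)}{1}{37} & 12 & 300\\ \hline
13 & $A_4+A_1$ & 2 & \T{(0)}{8}{114} & 16 & 212\\ \hline
14 & $A_3+A_2$ & 4 & \T{(0)}{10}{124},\quad \T{(1;X1)}{3}{62} & 26 & 346\\ \hline
15 & $A_3+2A_1$ & 4 & \T{(0;Xa)}{10}{206},\quad \T{(1;Xa,ab1)}{4}{117} & 28 & 618\\ \hline
16 & $2A_2+A_1$ & 4 & \T{(0)}{12}{152},\quad \T{(3;123)^*}{4}{24} & 32 & 320\\ \hline
17 & $A_2+3A_1$ & 4 & \T{(0;abc)}{13}{230},\quad \T{(2;a12)^*}{1}{40} & 28 & 512\\ \hline
18 & $D_4$ & 6 & \T{\mathrm I}{8}{126},\quad \T{\mathrm{II}}{2}{72},\quad \T{\mathrm{III}}{2}{32} & 24 & 436\\ \hline
19 & $A_4$ & 4 & \T{(0)}{10}{88},\quad \T{(1)}{2}{26} & 24 & 204\\ \hline
20 & $(A_3+A_1)'$ & 8 & \T{(0)}{14}{124},\quad \T{(1;X1)}{4}{62},\quad \T{(1;Xa1)}{6}{54},\quad \T{(2;X1,a12)}{3}{43} & 54 & 512\\ \hline
21 & $(A_3+A_1)''$ & 6 & \T{(0;Xa)}{13}{158},\quad \T{(1;Xa)}{3}{48},\quad \T{(2;Xa,a12)}{2}{55} & 36 & 486\\ \hline
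22 & $2A_2$ & 8 & \T{(0)}{16}{118},\quad \T{(1)}{4}{34},\quad \T{(3)^*}{2}{6},\quad \T{(3;123)^*}{6}{18} & 56 & 296\\ \hline
23 & $A_2+2A_1$ & 8 & \T{(0)}{18}{152},\quad \T{(1;ab1)}{5}{62},\quad \T{(2)^*}{2}{16},\quad \T{(3;123)^*}{2}{16} & 54 & 438\\ \hline
24 & $4A_1$ & 6 & \T{(0;abc)}{20}{230},\quad \T{(1;abc,ad1)}{7}{114},\quad \T{(2;a12)^*}{2}{40} & 58 & 710\\ \hline
25 & $A_3$ & 12 & \T{(0)}{18}{96},\quad \T{(1)}{4}{28},\quad \T{(1;X1)}{5}{47},\quad \T{(2;X1)}{1}{15},\quad \T{(2;X12)}{4}{22},\quad \T{(3;X1,123)}{4}{22} & 72 & 388\\ \hline
26 & $A_2+A_1$ & 6 & \T{(0)}{24}{118},\quad \T{(1)}{6}{34},\quad \T{(2;a12)}{1}{20} & 62 & 282\\ \hline
27 & $(3A_1)''$ & 8 & \T{(0;abc)}{27}{177},\quad \T{(1;abc)}{7}{53},\quad \T{(2;abc,a12)^\dagger}{3}{45},\quad \T{(2;a12)^*}{3}{30},\quad \T{(3;a12)^{*\dagger}}{1}{10} & 78 & 497\\ \hline
28 & $(3A_1)'$ & 12 & \T{(0)}{28}{152},\quad \T{(1;ab1)}{8}{62},\quad \T{(1;abc1)}{10}{56},\quad \T{(2;ab1,c12)}{4}{40},\quad \T{(2)^*}{4}{16},\quad \T{(3;123)^*}{4}{16} & 116 & 568\\ \hline
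29 & $A_2$ & 8 & \T{(0)}{32}{92},\quad \T{(1)}{8}{26},\quad \T{(2)}{2}{8},\quad \T{(3;123)}{2}{8} & 88 & 180\\ \hline
30 & $2A_1$ & 18 & \T{(0)}{38}{118},\quad \T{(1)}{10}{34},\quad \T{(1;ab1)}{11}{47},\quad \T{(2;ab1)}{3}{15},\quad \T{(2;a12)}{2}{20},\quad \T{(2;ab12)}{6}{18},\quad \T{(2)^*}{6}{12},\quad \T{(3)^*}{2}{4},\quad \T{(3;123)^*}{6}{12} & 168 & 392\\ \hline
31 & $A_1$ & 11 & \T{(0)}{52}{92},\quad \T{(1)}{14}{26},\quad \T{(2)}{4}{8},\quad \T{(2;a12)}{3}{15},\quad \T{(3;123)}{4}{8},\quad \T{(3;a12)^\dagger}{1}{5} & 155 & 148\\ \hline
32 & $\emptyset$ & 10 & \T{(0)}{72}{72},\quad \T{(1)}{20}{20},\quad \T{(2)}{6}{6},\quad \T{(3)}{2}{2},\quad \T{(3;123)}{6}{6} & 212 & 0\\ \hline\hline
 & total & 179 & & 1501 & 11230\\ \hline
\end{longtable}}

\begin{lemma}\label{lem:types}
If all components of $\Delta$ have type $A$, then the entries of Table \ref{tab:main} and their opposites exhaust the types.
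\end{lemma}

\begin{proof}
We first show that each entry exists. An unstarred entry prescribes an alternating space $\F_2^{\Delta\cup B}/R$. Its maximal isotropic subspaces have dimension $\sum\lfloor n_j/2\rfloor+r-\dim R$, which is at most 3 in every case. So it embeds in $\bar V$, and by Witt's theorem we can take the embedding to be the given one on $\Delta$. This yields $B$. A starred entry with two interchanged components $A_{n-1}$ comes from a parabolic subsystem $A_{2n-1}+\Delta_0+(r-n)A_1$. Here $w$ exchanges the first and last $n$ letters in $S_{2n}$ and reflects in the last $r-n$ roots.

Entries in one row are distinguished by $r$, $R$ and the star. If $\Delta_0$ has a component of rank at least 2, then $-w_\Delta w$ acts nontrivially on it, so the opposite type is not listed. Otherwise extend $\Delta_0\cup B$ by a set $B'$ to seven orthogonal roots. The product of the seven reflections is $-1$, so $(\Delta_0,-w_\Delta w)$ is conjugate to $(\Delta_0,\prod_{\beta\in B'}s_\beta)$. For all these entries $|B|\le|B'|$, so the opposite can be listed only if $|B|=|B'|$. In that case passing to $B'$ turns $(3;123)$ into $(3;a123)$ and $(2;ab1,c12)$ into $(2;ac1,bc2)$, neither of which is listed, and it preserves the daggered symbols.

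So the entries and the opposites of the undaggered entries are pairwise distinct. In each row their number equals the number of types.
\end{proof}

\section{Galois cohomology}\label{sec:gal}

We write cocycles as antilinear maps $J\in\SL(8,\C)\sigma$ of $\C^8$. Such maps also act on $\g$. Since $H^1\SL(8,\C)$ is trivial, $J^2=1$ implies $gJg^{-1}=\sigma$ for some $g\in\SL(8,\C)$. Concretely, the columns of $g^{-1}$ are a unimodular basis fixed by $J$.

\begin{lemma}\label{lem:pairs}
Consider the pairs $(J,e)$ with $J^2=1$, $Jp=p$, and $e\in\lf_1$ nilpotent with $Je=e$. The map $(J,e)\mapsto g\cdot(p+e)$ induces a bijection from the $\wM$-classes of such pairs to the orbits over $p$.
\end{lemma}

\begin{proof}
The element $g$ is unique up to left multiplication by $\SL(8,\R)$. A real fourvector over $p$ has the form $g\cdot(p+e)$, and $J=g^{-1}\sigma g$ fixes $p$ and $e$ by uniqueness of the Jordan decomposition. Two pairs give the same orbit if and only if an element of $\SL(8,\C)$ carries one $(J,p+e)$ to the other. Such an element lies in $\wM$.
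\end{proof}

The group $\wM$ and the coset of all $J$ fixing $p$ depend only on $(\Delta,w)$. This proves the last assertion of Theorem \ref{thm:main}.

The scalar $i\in\wM$ acts trivially on $\g$ and conjugates $J$ to $-J$. So we may take $J$ in $K\sigma$. If $J^2=1$ in $K$, then a lift of $J$ has square $\eps(J)=\pm1$. We call $\eps(J)$ the {\em sign} of $J$. The orbits over $p$ thus correspond to the $M$-classes of pairs of sign $+1$.

To compute signs we use the preimage of $V$ in $\SL(8,\C)$. This is a Heisenberg group; see \cite{lurie}, and \cite{thorne} for its use with regular semisimple orbits. For a root $\alpha$ choose the root homomorphism $\ssl(2,\C)\to\g$ so that $\theta$ corresponds to $x\mapsto-x^t$. Let $k_\alpha\in\g_0$ be the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.

\begin{lemma}\label{lem:heis}
\begin{enumerate}
\item In $\SL(8,\C)$ the matrix $\exp(\pi k_\alpha)=2k_\alpha$ lifts $\alpha\in V$ and has square $-1$.
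\item For $J\in V\sigma$ define $Q_J$ by $\eps(vJ)=(-1)^{Q_J(v)}\eps(J)$. Then $Q_J$ is a quadratic form on $\bar V$ with polar form $(\,,)$, and every such form occurs. Moreover $Jk_\alpha=-(-1)^{Q_J(\alpha)}k_\alpha$.
\item For $J\in V\sigma$ we have $\sum_{v\in\bar V}\eps(vJ)=8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The element $ik_\alpha$ is conjugate in $\g$ to a coroot, and its eigenspace for the eigenvalue 2 lies in $\g_1$. So it is the coroot of a weight of $\bigwedge^4\C^8$, for a suitable Cartan subalgebra of $\g_0$. Its eigenvalues on $\C^8$ are therefore $\pm\frac12$, which gives (1).

An element $v\in V$ multiplies $k_\alpha$ by $(-1)^{(v,\alpha)}$. By (1), lifts satisfy $\tilde u\tilde v=(-1)^{(u,v)}\tilde v\tilde u$, and $\tilde z=\pm i$. Since $J$ centralizes $V$, we have $J\tilde vJ^{-1}=\chi(v)\tilde v$ for a character $\chi$ with $\chi(z)=-1$. Then $(-1)^{Q_J(v)}=\chi(v)\tilde v^2$ and $Q_{uJ}=Q_J+(u,\cdot)$. This gives (2).

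The $k_\alpha$ with $\alpha>0$ form an orthogonal basis of $\g_0$ for the trace form, and $\mathrm{tr}\,k_\alpha^2<0$. On $\ssl(8,\R)$ this form has signature $(35,28)$. So $\sigma$ fixes exactly 28 of the $k_\alpha$, and the sum in (3), which does not depend on $J$, is $1+35-28$.
\end{proof}

\section{Real orbits: centralizers of type $A$}\label{sec:A}

\subsection{Signed diagrams}\label{sec:diag}
We recall the standard normal form of a nilpotent self-adjoint operator $e$ on a quadratic space. Put $e$ in a homogeneous $\ssl_2$-triple and split the space into isotypic components. The multiplicity space $\mathcal M_l$ of the strings (Jordan blocks) of length $l$ carries the nondegenerate symmetric form $\langle u,e^{l-1}u'\rangle$. These quadratic spaces classify $e$. The centralizer of $e$ is the product of their isometry groups, extended by a connected unipotent group. A real or quaternionic structure commuting with $e$, or a $\Z/2\Z$-grading for which $e$ is odd, passes to the $\mathcal M_l$, and the same statements hold.

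Give $\C^n$ the standard symmetric form. Consider pairs $(J,e)$, where $Ju=A\bar u$ with $A\in\OO(n,\C)$ and $J^2=\pm1$, and $e$ is a nilpotent symmetric matrix commuting with $J$. We need their $\SO(n,\C)$-classes.

If $J^2=1$, the $\OO(n,\C)$-classes are given by {\em signed diagrams} $y$, that is, partitions of $n$ with a sign on each row. The signature of the real form is the sum $\sg(y)$ of the signs of the rows of odd length, and $\det A=(-1)^{(n-\sg(y))/2}$. A class splits under $\SO(n,\C)$ if and only if all rows are even. The two halves are then distinguished by the $\SO(n,\C)$-orbit of $e$.

If $J^2=-1$, then $n$ is even and $\det A=1$. The $\OO(n,\C)$-classes correspond to the partitions of $n/2$. The centralizer of $J$ lies in $\SO(n,\C)$. So every class splits, and the halves are distinguished by the $\SO(n,\C)$-class of $J$.

For odd $n$ let $X_n$ be the set of classes with $J^2=1$ and $\sg\equiv1\bmod4$. For even $n$ and $a\in\F_2$ let $X_n(a,0)$ be the set of classes with $J^2=1$ and $\sg\equiv2a\bmod4$. Let $X_n(0,1)$ be the set of classes with $J^2=-1$, and put $X_n(1,1)=\emptyset$.

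For even $n$ two commuting involutions act on these sets. The first, $o$, is conjugation by a reflection. The second, $f$, is $(J,e)\mapsto(-J,e)$ followed by $o^{n/2}$. If $J^2=1$ then $f$ reverses all signs of $y$. If $J^2=-1$ then $f$ fixes the class, because $\C^n$ is an orthogonal sum of $n/2$ planes, on each of which a reflection conjugates $J$ to $-J$.

Summing over all signed diagrams with $n$ boxes, put
$$Y=\sum_y1,\qquad Y'=\sum_yi^{\sg(y)},\qquad S=\sum_ye^{\pi i\,\sg(y)/4}.$$
Let $E$ be the number of signed diagrams with only even rows. Let $P$ be the number of partitions of $n/2$, and $P'$ the number of those with only even parts. The generating function
$$\sum_yu^{\sg(y)}t^{|y|}=\prod_{l\text{ even}}(1-t^l)^{-2}\prod_{l\text{ odd}}(1-ut^l)^{-1}(1-u^{-1}t^l)^{-1}$$
gives the left half of Table \ref{tab:loc}. The right half has the same counts restricted to $e=0$.

\begin{table}[ht]
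\caption{Constants attached to a component $A_{n-1}$}\label{tab:loc}
$\begin{array}{|c|cccccc|cccccc|}\hline
n&Y&S&Y'&E&P&P'&Y&S&Y'&E&P&P'\\ \hline
2&5&3&1&2&1&0&3&1&-1&0&1&0\\
3&10&3\sqrt2&&&&&4&0&&&&\\
4&20&8&4&5&2&1&5&-1&1&0&1&0\\
5&36&8\sqrt2&&&&&6&-\sqrt2&&&&\\
6&65&19&5&10&3&0&7&-1&-1&0&1&0\\
7&110&19\sqrt2&&&&&8&0&&&&\\ \hline
\end{array}$
\end{table}

\subsection{Determining the orbits}
Let $(\Delta,w)$ be reduced. On $\F_2^{\Delta_0\cup B}$ consider the quadratic form $\sum u_\alpha u_{\alpha'}$, summed over the edges of the Dynkin diagram. It vanishes on $R$, which lies in the radical of its polar form. So it descends to the span $\bar U$ of $\Delta_0\cup B$ in $\bar V$, and extends to a quadratic form $Q$ on $\bar V$ with polar form $(\,,)$. Choose $J_1\in V\sigma$ with $Q_{J_1}=Q$, and put
$$J_0=\prod_{\beta\in B}\exp(\tfrac\pi2k_\beta)\cdot J_1.$$
Then $J_0p=p$, and $J_0$ acts on $V$ as $w$. Since $J_1k_\beta=-k_\beta$, we have $J_0^2=1$ in $K$ and
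\begin{equation}\label{eq:eps}
\eps(vJ_0)=\eps(vJ_1)\quad\text{for all $v\in V$ orthogonal to $B$.}
\end{equation}

Identify the factor $L_j$ of $L$ belonging to a component of $\Delta_0$ with $\SL(n_j,\C)$, in such a way that $\theta(g)=(g^t)^{-1}$ and $\h\cap\lf_j$ is diagonal. Then $z_j=-1\in\SO(n_j,\C)$. On $L_j$ the map $J_0$ acts as $J_1$ does: it fixes the coroots and negates $k_\alpha$ for simple $\alpha$. So it acts by $g\mapsto I_j\bar gI_j$, where $I_j=\mathrm{diag}(1,-1,1,\ldots)$.

We first dispose of interchanged components.

\begin{proposition}\label{prop:swap}
Suppose that $w$ interchanges two components $A_{n-1}$, so $n\in\{2,3\}$. Then the orbits for $(\Delta,w)$ correspond to the pairs formed by an orbit for $(\Delta_0,w)$ and a partition of $n$. The partition is the Jordan type of $e$ in either of the two components.
\end{proposition}

\begin{proof}
Let $M_0\subset M$ be the group \eqref{eq:M} for $\Delta_0$, and let $N=\SO(n,\C)^2$ belong to the two components. Then $M/N=M_0/(N\cap V)$. Each $J\in MJ_0$ interchanges the two factors of $N$. If $J^2=(u,u')\in N$, then $u'=JuJ^{-1}$, so $u^{-1}J$ is an involution. If $J$ and $(u,u')J$ are both involutions, then $(u,u')J=uJu^{-1}$. So an involution in $MJ_0/N$ lifts to an involution, uniquely up to $N$. The same holds for $M_0$ and $N\cap V$. Hence inclusion gives a bijection between the $M_0$-classes and the $M$-classes of pairs $(J,e_0)$ with $e_0$ supported on $\Delta_0$. It preserves signs.

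The rest of $e$ is $e'+Je'$, where $e'$ is any nilpotent symmetric $n\times n$ matrix. The stabilizer of $(J,e_0)$ acts on $e'$ through a group between $\SO(n,\C)$ and $\OO(n,\C)$. For $n=3$ the Jordan type therefore classifies $e'$. For $n=2$ take $J\in M_0J_0$, and $\beta\in B$ not orthogonal to the interchanged roots. Then $\beta\in V$ fixes $(J,e_0)$ and acts on $e'$ as a reflection, so the same conclusion holds.
\end{proof}

From now on $\Delta=\Delta_0$. Put $C=V/V_\Delta$ and let $C^w$ be the subspace fixed by $w$. If $v$ represents $c\in C^w$, then $v+wv=\sum_\beta(v,\beta)\beta$ lies in the radical of $V_\Delta$. For the even components we can therefore define $a_j(c),b_j(c)\in\F_2$ by
$$v+wv=\sum_jb_j(c)z_j,\qquad a_j(c)=(v,z_j)+\tfrac{n_j}{2}\,b_j(c).$$
Write $\rho=(a,b)$ for the resulting linear map on $C^w$, and set
$$\Xi=\bigsqcup_{c\in C^w}\ \prod_{n_j\text{ even}}X_{n_j}(a_j(c),b_j(c))\times\prod_{n_j\text{ odd}}X_{n_j}.$$

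\begin{theorem}\label{thm:A}
The set $\Xi$ parametrizes the $M^\circ$-classes of pairs $(J,e)$ of either sign. The $\SL(8,\R)$-orbits over $p$ correspond to the $C$-orbits on $\{\xi\in\Xi\mid\eps(\xi)=1\}$. Furthermore:
\begin{enumerate}
\item An element $d\in C$ maps the part over $c$ to the part over $c+d+wd$. If $d\in C^w$, it acts as $o^{a_j(d)}f^{b_j(d)}$ on each even factor and trivially on the odd factors.
\item The sign depends only on $c$, the signatures of the real factors and the $\SO$-classes of the quaternionic structures. It is reversed when one signature changes by 4, and when $o$ is applied to one quaternionic factor.
\item Every $c\in\ker\rho$ has a representative $v$ orthogonal to $\Delta\cup B$. Over $c$ the sign is $\eps(vJ_1)\prod_j(-1)^{\lfloor\sg(y_j)/4\rfloor}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a complement $C'$ of $V_\Delta$ in $V$. By \eqref{eq:M}, a $J$ fixing $p$ is uniquely $gvJ_0$ with $g=(g_j)\in\prod\SO(n_j,\C)$ and $v\in C'$. On $L_j$ the element $v$ acts as conjugation by a diagonal sign matrix $\pi_j(v)$. Its determinant is $(-1)^{(v,z_j)}$ if $n_j$ is even, and we choose it to be 1 if $n_j$ is odd. So $J$ acts on $\lf_j$ as conjugation by the antilinear map
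$$J^{(j)}u=g_j\pi_j(v)I_j\bar u,$$
and in $K$ we have $J^2=\big((J^{(j)})^2\big)_j\cdot(v+wv)$. Thus $J^2=1$ if and only if the class $c$ of $v$ lies in $C^w$ and $(J^{(j)})^2=(-1)^{b_j(c)}$ for all $j$, with $b_j=0$ for odd components. As $g_j$ varies, the matrix of $J^{(j)}$ runs through the orthogonal matrices of determinant $(-1)^{\lfloor n_j/2\rfloor}\det\pi_j(v)$. These are exactly the conditions that define the factors of $\Xi$. The group $M^\circ$ acts by conjugation on each $(J^{(j)},e_j)$. With Lemma \ref{lem:pairs} this proves the first two assertions.

For $d\in C'$ we have $dJd^{-1}=(dgd^{-1})(v+d+wd)J_0$. If the class of $d$ lies in $C^w$, this replaces $J^{(j)}$ by $(-1)^{b_j(d)}\pi_j(d)J^{(j)}\pi_j(d)^{-1}$. This gives (1).

The sign depends only on the $M^\circ$-class of $J$, which is the first claim in (2). Take a nondegenerate $J^{(j)}$-stable plane that is definite (in the real case) or quaternionic. Let $k$ generate its rotations, normalized to be conjugate to $k_\alpha$. Then $Jk=k$, so Lemma \ref{lem:heis}(1) gives $\eps(\exp(\pi k)J)=-\eps(J)$. Passing to $\exp(\pi k)J$ negates $J^{(j)}$ on the plane. In the real case this changes the signature by 4, and in the quaternionic case it is conjugation by a reflection. This proves (2).

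Let $\rho(c)=0$. By \eqref{eq:ham} a representative $v$ is orthogonal to $B$. It is also orthogonal to the radical of $V_\Delta$, so after adding an element of $V_\Delta$ it is orthogonal to $\Delta$. Then $vJ_0$ acts on $L$ as $J_0$ does, so its signatures are 0 or 1. Now (3) follows from (2) and \eqref{eq:eps}.
\end{proof}

\subsection{Counting the orbits}
For $x,x'\in R$ and $b,b'\in R_0$ define numbers $F_j$ and $F_j^*$ from the constants of the $j$-th component as follows. For an odd component all coordinates are read as 0.
$$\begin{array}{|l|cccc|}\hline
(b'_j,x'_j)&(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
F_j\text{ if }b_j=0,\ x_j=0&Y&E&P&P'\\
F_j\text{ if }b_j=0,\ x_j=1&Y'&E&P&P'\\
F_j\text{ if }b_j=1&P&P&P&P\\
F_j^*&S&E&P&P'\\ \hline
\end{array}$$

\begin{theorem}\label{thm:count}
Let $N=\sum n_j$. The number of orbits over $p$ is
\begin{equation}\label{eq:count}
2^{6-2r-N}\sum_{\substack{x,x'\in R\\ b,b'\in R_0}}\prod_jF_j\ +\ 2^{3-r-N/2}\sum_{\substack{x'\in R\\ b'\in R_0}}\prod_jF_j^*.
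\end{equation}
With the right half of Table \ref{tab:loc}, the same formula counts the semisimple orbits.
\end{theorem}

\begin{proof}
Let there be $m$ even and $m'$ odd components, so $|\Delta|=N-m-m'$.

We first find the image of $\rho$. Setting $b_\beta=(v,\beta)$ makes $b$ an element of $R_0$. Conversely, let $a\in\F_2^m$ and $b\in R_0$. A vector $v$ with $(v,\beta)=b_\beta$ and $(v,z_j)=a_j+b_jn_j/2$ exists if and only if
$$\sum_jx_ja_j+\Big(\sum_jx_jb_j\tfrac{n_j}2+\sum_\beta x_\beta b_\beta\Big)=0\quad\text{for all }x\in R.$$
The bracket vanishes by \eqref{eq:ham}. So the image of $\rho$ is $R^\perp\times R_0$, where $R^\perp\subset\F_2^m$ has indicator function $|R|^{-1}\sum_{x\in R}(-1)^{\sum a_jx_j}$. The kernel consists of the classes of vectors orthogonal to $B$ and to all $z_j$. Its order is $\kappa=2^{7-|\Delta|-r-m}|R|$.

By Theorem \ref{thm:A} and Burnside's lemma, the number of orbits is
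\begin{equation}\label{eq:burn}
\frac1{2|C|}\sum_{d\in C^w}|\Xi^d|+\frac1{2|C|}\sum_{d\in C^w}\sum_{\xi\in\Xi^d}\eps(\xi).
\end{equation}
For even $n$, Section \ref{sec:diag} gives the following numbers of fixed points, where $Y_\pm=(Y\pm Y')/2$:
$$\begin{array}{c|cccc}
&1&o&f&of\\ \hline
X_n(0,0)&Y_++E&Y_+-E&P+P'&P-P'\\
X_n(1,0)&Y_-&Y_-&0&0\\
X_n(0,1)&2P&0&2P&0
\end{array}$$
For the last two entries of the first row, note that $P$ diagrams are invariant under reversal of signs. Of these, $P'$ have only even rows. For such a diagram $4\mid n$, so $f$ does not move $e$ and fixes both halves.

It follows that for an even component
$$\sum_{a_j,a'_j\in\F_2}(-1)^{a_jx_j+a'_jx'_j}\,\big|X_{n_j}(a_j,b_j)^{o^{a'_j}f^{b'_j}}\big|=2F_j.$$
An odd component contributes $|X_{n_j}|=Y/2$. So the first term of \eqref{eq:burn} is the first sum in \eqref{eq:count} multiplied by
$$\frac{\kappa^2}{2|C||R|^2}\,2^{m-m'}=2^{6-2r-N}.$$

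Now consider the second term. If $\rho(c)\ne0$, then some factor over $c$ is empty, or is $X_n(1,0)$, or is $X_n(0,1)$. Apply $f$ to that factor in the second case and $o$ in the third. This commutes with $C^w$ and reverses $\eps$, by Theorem \ref{thm:A}(2). So only $c\in\ker\rho$ contribute, and we use Theorem \ref{thm:A}(3). Diagrams that have only even rows, or are invariant under reversal of signs, have signature 0. So with the weights $(-1)^{\lfloor\sg/4\rfloor}$, the sum over $a'_j$ gives $2F_j^*$ for an even component. An odd component gives $S/\sqrt2$.

It remains to find the mean value $\mu$ of $\eps(vJ_1)$ on $\bar U^\perp$. Using $Q(v)+(u,v)=Q(u+v)+Q(u)$ and Lemma \ref{lem:heis}(3), we get
$$\mu=\frac1{64}\sum_{u\in\bar U}\sum_{v\in\bar V}(-1)^{(u,v)}\eps(vJ_1)=\frac18\sum_{u\in\bar U}(-1)^{Q(u)}=\frac{2^{r+\sum\lfloor n_j/2\rfloor}}{8|R|}.$$
For the last step, sum over $\F_2^{\Delta\cup B}$; along each path, summation over the odd-numbered coordinates forces the even-numbered ones to vanish. So the second term of \eqref{eq:burn} is the second sum in \eqref{eq:count} multiplied by
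$$\frac{\kappa^2\mu}{2|C||R|}\,2^{m-m'/2}=2^{3-r-N/2}.$$
The whole argument can be restricted to $e=0$.
\end{proof}

Substituting Table \ref{tab:loc} in \eqref{eq:count}, and using Proposition \ref{prop:swap} for the starred entries, gives all reduced entries of Table \ref{tab:main}. Always $|R|\le4$ and $|R_0|\le2$. If $R=0$, the two sums are $\prod Y$ and $\prod S$. If $R=\{0,x\}$, let $Y,S,\ldots$ denote the products over the components occurring in $x$. Apart from the factors $\prod Y$ and $\prod S$ of the other components, the two sums are
$$\begin{array}{llll}
Y+Y'+2E&\text{and}&S+E&\text{if }R_0=0,\\
Y+Y'+2E+10P+2P'&\text{and}&S+E+P+P'&\text{if }R_0=R.
\end{array}$$

\begin{example}
Take $(0;X)$ in row 12. Here $C=\ker\rho$ has order 4 and acts trivially on $\Xi$, and $\mu=\frac12$. So $\eps(vJ_1)=1$ for three values of $c$. Each of them gives the 27 diagrams with six boxes and signature 0, ten of which split. The fourth value gives the 8 diagrams of signature $\pm4$. There are $3\cdot37+8=119$ orbits. Five are semisimple: three with stabilizer $\mathfrak{so}(3,3)$ and two with stabilizer $\mathfrak{so}(5,1)$.

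For a case with $|R|=4$ take $(1;Xa,ab1)$ in row 15, where $R_0=\{0,Xb1\}$. The four choices of a pair of elements of $R_0$ contribute $992$, $32$, $80$, $80$ to the first sum. The second sum is $164+8$. So there are $1184/16+172/4=117$ orbits.
\end{example}

\begin{rmk}\label{rem:corr}
Rows 12, 15, 26 of \cite[Table 2]{DGS} read $(3,1,1,3)$, $(5,5,5,5)$, $(8,2,2,2,2,8)$. We find $(5,1,1,5)$, $(10,4,4,10)$, $(24,6,1,1,6,24)$, which adds $4+8+38=50$ classes. The need for a correction can be seen without \eqref{eq:count}. If $w=1$ then every $J^{(j)}$ is real and can be made diagonal, so every class of $J$ meets $V\sigma$. Hence the number of semisimple orbits cannot drop when $\Delta$ is replaced by a subset. But the systems of rows 12, 15, 26 are contained in those of rows 6, 8, 23, where this number is 4, 7, 18, here as well as in \cite{DGS}.
\end{rmk}

\section{Real orbits: centralizers of types $D$ and $E$}\label{sec:DE}

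\subsection{The stabilizers}
Write $\C^8=U_1\oplus\cdots\oplus U_4$ as the sum of consecutive coordinate planes, with area elements $\eta_1,\ldots,\eta_4$. (The resulting copy of $U_1\otimes\cdots\otimes U_4$ in $\bigwedge^4\C^8$ is studied in \cite{cdgz}.) The elements $p_1,p_3,-p_7$ of $\h$ are
$$q_1=\eta_1\eta_2+\eta_3\eta_4,\qquad q_2=\eta_1\eta_3+\eta_2\eta_4,\qquad q_3=\eta_1\eta_4+\eta_2\eta_3.$$
By the list of roots in \cite[Appendix]{DGS}, all six remaining families occur among the $p=\sum\lambda_jq_j$, as shown below.

Let $S_4$ permute the planes, and put $s=(13)(24)$, $t=(12)(34)$. Let $D(u)$ be the scalar $u$ on $U_{12}=U_1\oplus U_2$ and $u^{-1}$ on $U_{34}=U_3\oplus U_4$. Then $\wM$ is generated by a normal subgroup $H$ and the further elements listed.
$$\begin{array}{|c|l|l|l|l|}\hline
\text{No.}&\text{condition}&H&\text{further generators}&\lf_1\\ \hline
2&\lambda_1=\lambda_2=\lambda_3&\Sp(8,\C)&i&\bigwedge^4_0\C^8\\
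3&\lambda_2=\lambda_3=0&\SL(4,\C)^2&s&\bigwedge^2U_{12}\otimes\bigwedge^2U_{34}\\
4&\lambda_1=0,\ \lambda_2=\lambda_3&\Sp(4,\C)^2&D(u),s&\bigwedge^2_0U_{12}\otimes\bigwedge^2_0U_{34}\oplus\mathfrak a\\
9&\lambda_2=\lambda_3&\Sp(4,\C)^2&i,s&\bigwedge^2_0U_{12}\otimes\bigwedge^2_0U_{34}\\
10&\lambda_1=0&\SL(2,\C)^4&D(u),s,t&U_1\otimes\cdots\otimes U_4\oplus\mathfrak a\\
18&\text{generic}&\SL(2,\C)^4&i,s,t&U_1\otimes\cdots\otimes U_4\\ \hline
\end{array}$$
Here the index 0 denotes the primitive part, and $\mathfrak a=\langle\eta_1\eta_2,\eta_3\eta_4\rangle$. Indeed, these groups fix $p$ and have the dimension and the number of components required by \eqref{eq:M}. (Note that $-1\in\wM^\circ$ by Lemma \ref{lem:heis}.) The space $\lf_1$ is the $\wM^\circ$-module generated by $\h\cap\lf$. Modulo $H$ we have $D(i)\equiv i$, and $D(u)\equiv1$ only for $u=\pm1$.

The group $\Gamma$ acts on the free coefficients by all signed permutations in rows 10 and 18, and by all sign changes in the other rows. Up to opposites the types are therefore the following.
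\begin{itemize}
\item[I.] All $\lambda_j$ are real.
\item[II.] One coefficient is imaginary and the others are real. We take it to be $\lambda_1$ in rows 9 and 18, and $\lambda_2$ in row 10.
\item[III.] $\lambda_1$ is real and $\lambda_3=\bar\lambda_2$ (rows 10 and 18).
\end{itemize}
In row 10 the types II and III are their own opposites.

In type III the map $(34)\sigma$ fixes $p$, and it conjugates $s$ to $st$. In type II we apply a diagonal matrix that turns the term $iq_j$ into the difference of the two monomials of $q_j$ and fixes the other two terms. This makes $p$ real. In rows 9 and 18 it replaces the generator $s$ by $s'=sD(e^{\pi i/4})$, and $\bar s'\equiv is'$. In row 10 it replaces $t$ by the real matrix $t'=t\iota_2\iota_3$, where $\iota_j$ is $\mathrm{diag}(1,-1)$ on $U_j$ and the identity on the other planes. We have $t'^2\equiv i$ and $st's\equiv it'$.

\subsection{Type $D$}
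Let $\U,\U'$ be indefinite real quadratic spaces of dimension $n$, with signatures $(d_1,d_2)$ and $(d_3,d_4)$. The component group of $\OO(\U)\times\OO(\U')$ is $\F_2^4$. Its basis $\delta_1,\ldots,\delta_4$ is given by the reflections in the four kinds of vectors. Put $\one=\sum\delta_j$. An element of $\U\otimes\U'$ is the same as an odd self-adjoint operator on $\U\oplus\U'$. The next lemma uses a real version of the usual $ab$-diagrams, for which see \cite{ohta}. For $n=4$ the nilpotent orbits of the identity component were found in \cite{dgrt}.

\begin{lemma}\label{lem:D}
The following numbers of nilpotent orbits include the zero orbit.
\begin{enumerate}
\item Let $\U=\U'$ be split and $n=4,5,6$. The group with components $\{0,\one\}$ has $102$, $75$, $349$ nilpotent orbits on $\U\otimes\U$. Transposition fixes $14$, $13$, $25$ of them. For $n=4$, transposition composed with $\delta_3+\delta_4$ fixes $2$.
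\item For the signatures $(2,2)$ and $(3,1)$, the group of components of even weight has $16$ nilpotent orbits.
\item On Hermitian matrices of size $n=4,5,6$, the group $\SO(n,\C)$ has $14$, $12$, $33$ nilpotent orbits and $\OO(n,\C)$ has $9$, $12$, $23$. Conjugation with respect to a split real form of $\C^n$ fixes each of these orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the normal form of Section \ref{sec:diag}. The two graded parts of $\mathcal M_l$ are orthogonal for odd $l$, and isotropic and dual to each other for even $l$. So there are two kinds of indecomposable summands. A pair of strings of even length $l$ contributes $\frac l2\one$ to $(d_1,\ldots,d_4)\in\Z^4$. A string of length $4k\pm1$ contributes $k\one\pm\delta_j$, and is determined by its length and its {\em label} $j$. The orbits of $\OO(\U)\times\OO(\U')$ correspond to the collections of summands with the right total, which we call diagrams.

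The components of the centralizer are generated by the maps that are $-1$ on one summand. The class of such a map in $\F_2^4$ is the contribution of that summand modulo 2. So in (1) the orbits with a given diagram are indexed by
\begin{equation}\label{eq:quot}
\F_2^4/\langle\one,\ \delta_j\text{ for the labels $j$ that occur}\rangle.
\end{equation}

To count diagrams put $(x)_k=\prod_{l=1}^k(1-x^l)$ and $\gamma_c=\sum_{k\ge\max(0,-c)}x^k/((x)_k(x)_{k+c})$. The coefficient of $x^m$ in $\gamma_c$ counts the collections of strings with label $j$ and total $m\one+c\delta_j$. We have
$$\gamma_0=1+x+3x^2+6x^3+\cdots,\quad\gamma_1=1+2x+4x^2+\cdots,\quad\gamma_2=1+2x+\cdots,\quad\gamma_{-c}=x^c\gamma_c.$$
The number of diagrams is the sum over $m$ of the coefficients of $x^m$ in $(x)_\infty^{-1}\prod_j\gamma_{d_j-m}$. An absent label corresponds to the constant term of $\gamma_0$. This gives the following numbers. In brackets are the diagrams that are symmetric, that is, invariant under the permutation $(13)(24)$ of the labels.
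$$\begin{array}{l|cccc}
\text{number of distinct labels}&0&1&2&\ge3\\
\text{order of \eqref{eq:quot}}&8&4&2&1\\ \hline
n=4&2\ [2]&16\ [0]&6\ [2]&10\ [2]\\
n=5&0&0&23\ [5]&29\ [3]\\
n=6&3\ [3]&44\ [0]&42\ [2]&65\ [9]
\end{array}$$
The weighted sums are 102, 75, 349.

A symmetric diagram is the double of the Jordan form of a self-adjoint operator on $\U$. So it is represented by a symmetric tensor, and transposition acts on \eqref{eq:quot} by the linear map $(13)(24)$. This map has 4, 2, 1 fixed points when there are 0, 2, 4 labels. After translation by $\delta_3+\delta_4$ it has 0, 0, 1. This proves (1).

In (2) there are $1+8+7$ diagrams. Each contains a string of odd length, whose class has odd weight. So each diagram gives one orbit.

In (3) the real structure exchanges the two graded parts. The classifying data are then a complex quadratic space for each odd $l$ and a Hermitian space for each even $l$. So the $\OO(n,\C)$-orbits correspond to the partitions of $n$ with signs on the even rows; there are 9, 12, 23. Those with only even rows split under $\SO(n,\C)$; there are 5, 0, 10. View the Hermitian matrix as an antilinear operator on $\C^n$. It commutes with the conjugation that fixes the basis vectors of its strings, and this conjugation is split if all rows are even. Any two conjugations differ by an element of $\OO(n,\C)$, and for even $n$ two split ones differ by an element of $\SO(n,\C)$. The last claim follows.
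\end{proof}

\begin{proposition}\label{prop:D}
In rows 3, 4, 9, 10, 18 the semisimple orbits over $p$ correspond to the maps $J$ in Table \ref{tab:D}. The last column gives the number of orbits with each such semisimple part.
\end{proposition}

\begin{table}[ht]
\caption{Centralizers with a factor of type $D$}\label{tab:D}
$\begin{array}{|l|l|l|l|}\hline
\text{type}&J&\Pi&\text{orbits for each }J\\ \hline
3\ \mathrm I&\sigma&\langle s\rangle&(349+25)/2=187\\
&s\sigma&\langle s\rangle&33\\ \hline
4\ \mathrm I&\sigma&\langle s\rangle&(5\cdot75+13)/2=194\\
&s\sigma,\ is\sigma&\langle s\rangle&12\\ \hline
9\ \mathrm I&\sigma,\ i\sigma&\langle s\rangle&(75+13)/2=44\\
&s\sigma,\ is\sigma&\langle s\rangle&12\\ \hline
9\ \mathrm{II}&\sigma&1&75\\ \hline
10\ \mathrm I&\sigma&\langle s,t\rangle&(5\cdot102+5\cdot14+14+14)/4=152\\
&t\sigma&\langle s,t\rangle&(5\cdot14+4)/2=37\\
&s\sigma,\ is\sigma,\ st\sigma,\ ist\sigma&\langle s,t\rangle&9\\ \hline
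10\ \mathrm{II}&\sigma&\langle s,t'\rangle&(5\cdot102+14+14+2)/4=135\\
&s\sigma&\langle s\rangle&14\\
&st'\sigma&\langle st'\rangle&14\\ \hline
10\ \mathrm{III}&(34)\sigma&\langle t\rangle&5\cdot16=80\\ \hline
18\ \mathrm I&\sigma,\ i\sigma&\langle s,t\rangle&(102+3\cdot14)/4=36\\
&u\sigma,\ iu\sigma\ \ (u=s,t,st)&\langle s,t\rangle&9\\ \hline
18\ \mathrm{II}&\sigma&\langle t\rangle&(102+14)/2=58\\
&t\sigma&\langle t\rangle&14\\ \hline
18\ \mathrm{III}&(34)\sigma,\ i(34)\sigma&\langle t\rangle&16\\ \hline
\end{array}$
\end{table}

\begin{proof}
For any $J$ with $J^2=1$ and $Jp=p$, the real form $H^J$ is a product of split or complex groups $\SL$ and $\Sp$. So it has trivial first cohomology. Hence the class of $J$ is determined by its class modulo $H$, and $\wM^J$ maps onto $(\wM/H)^J$.

In type I the group $\wM/H$ is elementary abelian in rows 3, 9, 18, and every element is a class. It is $\OO(2,\C)$ in row 4, with classes $1,s,is$, and $\OO(2,\C)\times\langle t\rangle$ in row 10. In type II, rows 9 and 18, the relation $\bar s'\equiv is'$ excludes the elements involving $s'$ and makes $i$ a coboundary. In type II, row 10, no $t'D(u)$ is a cocycle, and conjugation by $t'$ identifies $s$ with $is$ and $st'$ with $ist'$. In type III the elements involving $s$ are excluded and $t$ is a coboundary. This gives the second column; all maps listed have square 1. The same relations give the group $\Pi$ in the third column, which is $(\wM/H)^J$ modulo $i$ and the identity component.

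It remains to find the action on the real nilpotent elements of $\lf_1$. If $J$ exchanges $U_{12}$ and $U_{34}$, then the only such element of $\mathfrak a$ is 0. Otherwise the identity component has five nilpotent orbits in $\mathfrak a$, represented by $0$, $\pm\eta_1\eta_2$, $\pm\eta_3\eta_4$. They are all fixed by $i$ and $t$, whereas $s,st,t',st'$ fix only 0. On the summand of type $D$ the matrices $D(u)$ act trivially, and there are three cases.

If $J$ is $\sigma$ or $i\sigma$, we are in Lemma \ref{lem:D}(1). The real lift $\iota_1\iota_2\iota_3\iota_4$ of $i$ acts as $\one$. Each of $s,t,st$ is the transposition for a suitable grouping of the planes, and $st'$ is conjugate to $st$ by $\iota_2$. For the grouping $(U_1\otimes U_4)\otimes(U_2\otimes U_3)$, the element $t'$ is the transposition composed with $\delta_3+\delta_4$.

If $J$ is $u\sigma$ or $iu\sigma$ with $u\in\{s,t,st,st'\}$, we are in Lemma \ref{lem:D}(3). The element $i$ has a real lift that is $i$ on two planes and $-i$ on the other two, and this acts trivially. The element $u$ acts as a split conjugation, so it fixes all orbits. If $\Pi$ has order 4, its other two nontrivial elements flip the factors of $\C^2\otimes\C^2$, which is a reflection. They fix $2\cdot9-14=4$ orbits.

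In type III we are in Lemma \ref{lem:D}(2), with $\U$ and $\U'$ the real forms of $U_1\otimes U_2$ and $U_3\otimes U_4$. The real lift of $i$ has class $\delta_1+\delta_2$. The element $t$ is a reflection in both spaces. The element $(-1,-1)$, which acts trivially, has class $\delta_3+\delta_4$. These generate the classes of even weight.

Burnside's lemma for $\Pi$ now gives the last column.
\end{proof}

\subsection{Type $E_6$}
In row 2 the same argument gives two semisimple orbits, $J=\sigma$ and $J=i\sigma$. For both, $\wM^J$ acts on $\bigwedge^4_0\R^8$ as the group $\mathrm{PSp}(8,\R)$ of all real points of the adjoint group. To find its nilpotent orbits we pass to commuting involutions, as in Sekiguchi's correspondence \cite{sek}. We use the following known facts about $\lf=E_6$.
\begin{itemize}
\item[(a)] There are 21 nilpotent classes, including 0. The centralizer of an $\ssl_2$-triple in the adjoint group is connected, except for the even classes $A_2$, $D_4(a_1)$, $E_6(a_3)$. For these it is, respectively, $(2A_2).S_2$ with $S_2$ exchanging the factors, $T_2.S_3$ with $S_3$ acting by its reflection representation, and $S_2$. See \cite{ls}.
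\item[(b)] The outer involutions EI, EIV have traces $-6$, $26$, and the inner involutions EII, EIII have traces $-2$, $14$. In the $(-1)$-eigenspace the fixed group has 24 nilpotent orbits for EI and 38 for EII, including 0. None of the three classes in (a) occurs for EIV, and only $A_2$ occurs for EIII. See \cite{dj1,dj2}.
\item[(c)] If an involution of a reductive Lie algebra is $-1$ on a Cartan subalgebra, then every nilpotent class meets its $(-1)$-eigenspace. This follows from \cite{sek}, since every class meets the split real form.
\end{itemize}

\begin{proposition}\label{prop:E}
The classes $A_2$, $D_4(a_1)$, $E_6(a_3)$ contain $6$, $6$, $4$ orbits of $\mathrm{PSp}(8,\R)$ on $\bigwedge^4_0\R^8$. In every other nilpotent class these orbits correspond bijectively to the orbits for EII. In total there are $46$ nilpotent orbits, including $0$.
\end{proposition}

\begin{proof}
The orbits correspond to the classes of real homogeneous triples, which we view as homomorphisms $\phi$ from $\SL(2,\C)$. The maps $\theta,\sigma$ generate with $\phi(\mathrm{SU}(2))$ a compact group. This group commutes with the conjugation $\sigma_c$ of a compact form of $\lf$, and $\sigma_c$ is unique up to inner automorphisms centralizing the group. Let $\mathcal A$ be the automorphism group of the compact form, and put $\tau=\sigma\sigma_c$. Then $\theta$ and $\tau$ are commuting outer involutions. They act on $\phi(\mathrm{SU}(2))$ as $\phi(\mathbf i)$ and $\phi(\mathbf j)$, where $\mathbf i,\mathbf j,\mathbf k$ are the unit quaternions.

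The element $\theta\tau$ lies in the compact adjoint group of type $C_4$. That group has four classes of elements of square 1, with centralizers of dimension 36, 24, 20, 16. The real form $\mathfrak{sp}(8,\R)$ corresponds to the last one. This dimension equals $\frac14(78-6+\mathrm{tr}\,\tau+\mathrm{tr}\,\theta\tau)$. So we must count the $\mathcal A^\circ$-classes of $(\phi,\theta,\tau)$ in which $\theta,\tau$ have type EI and $\theta\tau$ has type EII.

Fix $\phi$. Let $Z$ be the centralizer of $\phi(\mathrm{SU}(2))$ in $\mathcal A$, and $Z_0=Z\cap\mathcal A^\circ$. Let $\mathcal X$, respectively $\mathcal Y$, be the set of $x\in Z$ such that $x\phi(\mathbf i)$ is an involution of type EI, respectively EII. These sets do not change if $\mathbf i$ is replaced by $\mathbf j$ or $\mathbf k$. Their $Z_0$-classes are the orbits counted in (b). Writing $\theta=x\phi(\mathbf i)$ and $\tau=y\phi(\mathbf j)$, we must count the $Z_0$-classes of pairs $x,y\in\mathcal X$ with $xy\in\mathcal Y$.

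Apply (c) to a minimal Levi subalgebra containing the triple. Its centre is a Cartan subalgebra of the centralizer. So there is an $x_0\in\mathcal X$ that inverts a maximal torus $T'$ of $Z_0$.

For the three classes in (a) we have $\phi(-1)=1$, and by (b) the set $\mathcal X$ consists of all outer involutions in $Z$. So for each class of $x$ we count the classes of $u=xy\in Z_0^x$ with $u^2=1$ and $u\in\mathcal Y$. By (b) the last condition is automatic, except for $A_2$.

{\em Class $E_6(a_3)$.} Here $Z$ is a Klein four-group. There are two classes in $\mathcal X$, two in $\mathcal Y$, and four pairs.

{\em Class $D_4(a_1)$.} All elements of $x_0T'$ are $T'$-conjugate. So $Z_0^{x_0}$ is an extension of $S_3$ by $\F_2^2$ with faithful action, that is, $S_4$. Hence $Z=T'\rtimes(S_3\times\langle x_0\rangle)$. Let $\varsigma\in S_3$ be a reflection. Each of $\pm\varsigma$ exchanges the vectors of a basis of the cocharacter lattice. So each of $\varsigma T'$ and $x_0\varsigma T'$ has one class of involutions. Thus $\mathcal Y$ has three classes: 1, $\varsigma$, and the involutions of $T'$. The set $\mathcal X$ has the two classes $x_0$ and $x_0\varsigma$, with centralizers $S_4$ and $\OO(2)$. Each centralizer has three classes of elements of square 1, which gives six pairs.

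{\em Class $A_2$.} The centre of $Z^\circ$ has odd order, and $\mathrm{SU}(3)$ has one class of outer involutions. So the involutions in $x_0Z^\circ$ are $Z^\circ$-conjugate, and $Z_0^{x_0}=\SO(3)^2\rtimes\langle\varsigma\rangle$, where $\varsigma$ exchanges the factors. The only other class in $\mathcal X$ is that of $x_0\varsigma$. Its centralizer is a diagonal group of type $A_2$, extended by $\varsigma$ acting as an outer automorphism. Let $\vartheta$ denote an involution in one factor. The classes of $u$ are $1,(\vartheta,1),(\vartheta,\vartheta),\varsigma$ for $x_0$, and $1,(\vartheta,\vartheta),\varsigma$ for $x_0\varsigma$. The first list also represents the classes in $Z_0$.

For $u=1,(\vartheta,1),(\vartheta,\vartheta)$ the element $u\phi(\mathbf k)$ is the product of the $\alpha(-1)$ over one, two, three orthogonal roots. Its type is EII, EIII, EII. The involution $\varsigma\phi(\mathbf k)$ inverts a three-dimensional torus, and EIII has rank 2, so its type is EII. There are thus three classes in $\mathcal Y$ and six pairs.

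{\em The other 18 classes.} Each has $\mathcal X\ne\emptyset$, and $24=18+3\cdot2$. So $\mathcal X$ is a single class of the connected group $Z_0$. Take $x=x_0$. By the Cartan decomposition $Z_0=Z_0^xT'Z_0^x$ we may assume that $y=gxg^{-1}$ with $g\in T'$. Then $xy=g^{-2}\phi(-1)$, and this runs through all of $T'$. Since $x$ inverts $T'$, the whole Weyl group of $Z_0$ is represented in $Z_0^x$. So two elements of $T'$ are conjugate under $Z_0^x$ if and only if they are conjugate under $Z_0$. Therefore $(x,y)\mapsto xy$ induces a bijection onto $\mathcal Y/Z_0$.

The total is $38-(3+3+2)+(6+6+4)=46$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:types} and the list of the types I, II, III, Table \ref{tab:main} contains every type up to opposites. The reduced types are settled by Theorems \ref{thm:A}, \ref{thm:count} and Proposition \ref{prop:swap}, and the others by Propositions \ref{prop:D} and \ref{prop:E}. Adding up gives 12731 classes, of which 1501 are semisimple and 11230 are mixed. A class has $7-|\Delta|$ parameters, and $\Delta\neq\emptyset$ for a mixed class. The assertion on representatives was shown after Lemma \ref{lem:pairs}.
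\end{proof}

\end{document}
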